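\documentclass[reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\tin}{\vartheta_{\mathrm{in}}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[A short proof of anomalous dissipation]
{A Short Proof of Anomalous Dissipation and Lack of Selection\\
in the Obukhov-Corrsin Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colombo, Crippa and Sorella proved that a passive scalar can dissipate
anomalously while staying bounded, uniformly in the diffusivity, in a
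prescribed supercritical Obukhov-Corrsin class. We give an elementary proof of
their theorem, of about two pages, for the same range of exponents. The
velocity field is a sequence of sawtooth shears and the initial datum is
$\sin 2\pi x$. This datum changes sign under a translation, and we follow that
property through the flow: a shear of slope $k$ shortens the translation by a
factor $k$, with an error of order $1/k$. Together with the maximum principle
and the basic energy estimate, this bounds the dissipation from below for every
diffusivity. The same two lemmas also yield the theorems of Colombo, Crippa and
Sorella on the lack of selection by vanishing diffusivity and by convolution.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a divergence-free velocity field on $\T^2=\R^2/\Z^2$. A passive
scalar with diffusivity $\kappa\ge0$ evolves according to
\begin{equation}\label{e:AD}
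\partial_t\vartheta_\kappa+u\cdot\nabla\vartheta_\kappa
=\kappa\Delta\vartheta_\kappa,
\qquad \vartheta_\kappa(0,\cdot)=\tin .
\end{equation}
For $\kappa=0$ this is the advection equation. For $\kappa>0$ and bounded $u$
the solution obeys the energy balance
\begin{equation}\label{e:balance}
\|\vartheta_\kappa(t)\|_{L^2}^2
+2\kappa\int_0^t\|\nabla\vartheta_\kappa(s)\|_{L^2}^2\,ds=\|\tin\|_{L^2}^2,
\end{equation}
and one speaks of anomalous dissipation if the second term does not tend to
zero with $\kappa$.

\medskip

The theory of Obukhov and Corrsin \cite{Obu49,Cor51} predicts how much
regularity is compatible with this phenomenon. Suppose that
$u\in L^p_tC^\alpha_x$ and that the solutions are bounded in
$L^{p^\circ}_tC^\beta_x$ uniformly in $\kappa$, where $1/p+2/p^\circ=1$. If
$\alpha+2\beta>1$, a commutator estimate excludes anomalous dissipation, see
\cite{DEIJ22,CCS23}. In the supercritical regime $\alpha+2\beta<1$, Drivas,
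Elgindi, Iyer and Jeong \cite{DEIJ22} gave a first example, with $p=1$ and a
merely bounded scalar. Positive H\"older regularity of the scalar was reached
in the main theorem of Colombo, Crippa and Sorella \cite{CCS23}. Our purpose is
to give a short proof of that theorem, in the following form. Throughout the
paper the initial datum is the smooth, mean-free function
\[
\tin(x,y)=\sin 2\pi x .
\]

\begin{maintheorem}[Anomalous dissipation in the supercritical regime]
\label{t:A}
Let $p\in[2,\infty]$, $p^\circ\in[2,4]$ and $\alpha,\beta\ge0$ satisfy
\[
\frac1p+\frac2{p^\circ}=1,\qquad \alpha+2\beta<1 .
\]
There is a divergence-free $u\in L^p([0,1];C^\alpha(\T^2))$, smooth for $t<1$,
for which the solutions of \eqref{e:AD} satisfy
\begin{equation}\label{e:regA}
\sup_{\kappa\ge0}\|\vartheta_\kappa\|_{L^{p^\circ}([0,1];C^\beta(\T^2))}<\infty
\end{equation}
and
\begin{equation}\label{e:dissA}
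\kappa\int_0^1\|\nabla\vartheta_\kappa(t)\|_{L^2}^2\,dt\ge10^{-7}
\qquad\text{for every }\kappa>0 .
\end{equation}
\end{maintheorem}

In \cite{CCS23} the lower bound is obtained along a sequence of diffusivities.
The proof there refines chessboards by a smoothed version of Depauw's field
\cite{Dep03}, follows stochastic trajectories through a hierarchy of good sets,
and lets the diffusion act during sparse pauses. Elgindi and Liss \cite{EL24}
found a second proof when $p=\infty$. It applies to all smooth mean-free data,
which ours does not, and it rests on a sharp lower bound for the $H^1$ norm of
the inviscid solution and a matching upper bound in a higher fractional Sobolev
space. For $\alpha<1/3$, the much longer homogenization method of Armstrong and
Vicol \cite{AV23} gives H\"older bounds that are even uniform in time, as shown
by Burczak, Sz\'ekelyhidi and Wu \cite{BSW26}.

\medskip

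Two further theorems of \cite{CCS23} say that natural approximations fail to
single out a solution of the advection equation. They follow from the same two
lemmas as Theorem~\ref{t:A}, so we include them. Our velocity fields depend
neither on the H\"older exponent nor on a bound for the convolution kernel.

\begin{maintheorem}[Vanishing diffusivity does not select]\label{t:B}
There is a divergence-free $u\in\bigcap_{\alpha<1}C^\alpha([0,2]\times\T^2)$
such that $\vartheta_\kappa$ has two weak$^*$ limit points as $\kappa\to0$ with
the following properties. Both solve the advection equation. The first
satisfies $\|\vartheta(t)\|_{L^2}\le\frac12\|\tin\|_{L^2}$ for all $t\ge1$, and
the second satisfies $\|\vartheta(t)\|_{L^2}=\|\tin\|_{L^2}$ for all $t\ne1$.
\end{maintheorem}

\begin{maintheorem}[Convolution does not select]\label{t:C}
There is a divergence-free $u\in\bigcap_{\alpha<1}C^\alpha([0,2]\times\T^2)$
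with the following property. Let $\varphi\in C^\infty_c((-1,1)\times B(0,1))$
have integral one, and let $\vartheta^\sigma$ solve the advection equation with
datum $\tin$ and velocity field $u*\varphi_\sigma$, where
$\varphi_\sigma=\sigma^{-3}\varphi(\cdot/\sigma)$. As $\sigma\to0$, the family
$\vartheta^\sigma$ has two different weak$^*$ limit points, and both solve the
advection equation with velocity field $u$.
\end{maintheorem}

Let us say which ingredients are borrowed. Alternating shears go back to
Pierrehumbert \cite{Pie94}, and the sawtooth profile is that of
\cite{DEIJ22,EL24}. From these two papers we also take the final step: compare
$\vartheta_\kappa$ with $\vartheta_0$ up to a stopping time, and use that
$\vartheta_0$ oscillates on the scale given by its gradient. Our gradient bound
(Lemma~\ref{l:upper}) is an Eulerian form of the estimate in
\cite[Section~8]{CCS23}, and the triangular structure behind it is also used in
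\cite{DEIJ22,EL24}. In Theorems~\ref{t:B} and~\ref{t:C}, the reflection in
time, the pauses and the idea of a sign depending on the parity of the last
resolved scale follow \cite{CCS23}. Absorbing a fast drift through its stream
function is standard in homogenization, see for instance \cite{AV23}. Here it
replaces the It\^o-Tanaka trick of \cite{CCS23}.

The simplification lies in the step that takes most of the work in earlier
proofs, namely showing that the scalar really does oscillate on that scale.
This has been done by tracking a chessboard \cite{CCS23} and by balancing the
growth of two Sobolev norms \cite{DEIJ22,EL24}. In recent work with other aims
it is done by controlling the leakage of Fourier mass \cite{LLT26} and by
comparison with explicit sine profiles \cite{Li26}. We use instead a single
finite difference of the inviscid solution, which passes from one shear to the
next by a change of variables (Lemma~\ref{l:lower}). We need no probability, no
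Fourier analysis, no estimate beyond first derivatives and no approximate
formula for the scalar.

\medskip

\noindent\textbf{Plan of the paper.}
Section~\ref{s:heur} explains the mechanism. Section~\ref{s:prel} records three
elementary inequalities, Section~\ref{s:constr} contains the construction and
the two lemmas, and Section~\ref{s:A} completes the proof of Theorem~\ref{t:A}.
Theorems~\ref{t:B} and~\ref{t:C} are proved in Sections~\ref{s:B}
and~\ref{s:C}, which are not needed for Theorem~\ref{t:A}.

\section{Strategy and heuristics}\label{s:heur}

Suppose that $f$ has gradient of size $\lambda$ and nearly changes sign under a
horizontal translation of length $a\sim1/\lambda$. Apply a horizontal shear
whose profile $w$ is a sawtooth with slopes $\pm1$, obtaining
$g(x,y)=f(x-kw(y),y)$ with $k$ large. Away from the corners of $w$, raising $y$
by $a/k$ moves the first argument of $f$ by exactly $\pm a$ and hardly moves
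the second. Either sign reverses $f$. So $g$ nearly changes sign under a
vertical translation of length $a/k$. Meanwhile the gradient has grown by at
most a factor $1+k$. The two factors match, so the product of the gradient and
the length of the translation stays bounded along a sequence of alternating
shears with $\sum1/k<\infty$.

A sign change under a short translation survives small $L^2$ perturbations, and
it forces a large gradient. Hence, as long as $\vartheta_\kappa$ is close to
$\vartheta_0$ in $L^2$, its gradient is comparable to that of $\vartheta_0$.
The energy estimate keeps the two solutions close until
$\kappa\int_0^t\|\nabla\vartheta_0\|_{L^2}^2$ reaches a fixed small value. By
then $\vartheta_\kappa$ has dissipated a fixed amount of energy.

The exponents come from scaling. The shear that brings the gradient to size
$\lambda$ has amplitude and wavelength roughly $1/\lambda$. If it lasts for a
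time $\lambda^{-\gamma}$, it contributes roughly
$\lambda^{2\gamma/p^\circ+\alpha-1}$ to the norm of $u$ and
$\lambda^{\beta-\gamma/p^\circ}$ to the norm of the scalar. Both exponents can
be made negative exactly when $\alpha+2\beta<1$.

\section{Notation and preliminaries}\label{s:prel}

Points of $\T^2$ are written $z=(x,y)$, and $\|\cdot\|_r$ is the norm of
$L^r(\T^2)$. Constants $C$, and those implied by $\lesssim$, never depend on
$\kappa$, $\sigma$, $t$ or the indices $q,j$.

Let $u$ be smooth and divergence-free, and let
$\mathcal L=\partial_t+u\cdot\nabla-\kappa\Delta$ with $\kappa\ge0$. The
maximum principle states that, for smooth $v$ and $s\le t$,
\begin{equation}\label{e:max}
\|v(t)\|_\infty\le\|v(s)\|_\infty+\int_s^t\|\mathcal Lv(t')\|_\infty\,dt' .
\end{equation}
If $\kappa>0$, $v(0)=0$ and $\mathcal Lv=\diver F$, then
$\frac{d}{dt}\|v\|_2^2=-2\kappa\|\nabla v\|_2^2-2\int F\cdot\nabla v
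\le\kappa^{-1}\|F\|_2^2$, so that
\begin{equation}\label{e:energy}
\|v(t)\|_2^2\le\frac1\kappa\int_0^t\|F(s)\|_2^2\,ds .
\end{equation}
Finally, for smooth $f,g$ on $\T^2$, $h\in\R^2$ and $r\in\{1,2\}$,
\begin{equation}\label{e:incr}
2\|f\|_r\le\|f(\cdot+h)+f\|_r+2\|f-g\|_2+|h|\,\|\nabla g\|_2 .
\end{equation}
To see this, write $2f=(f+f(\cdot+h))+(f-f(\cdot+h))$, replace $f$ by $g$ in
the second bracket, and use $\|\cdot\|_r\le\|\cdot\|_2$ and
$\|g-g(\cdot+h)\|_2\le|h|\,\|\nabla g\|_2$.

\section{Construction and properties of the velocity field}\label{s:constr}

\subsection{Choice of the parameters}
The slope of the $q$-th shear, and the size of the gradient after it, are
\[
K_q=100^q,\qquad \lambda_q=K_1\cdots K_q=10^{q(q+1)},\qquad\lambda_0=1 .
\]
Note that $\sum_qC^q\lambda_q^{-\varepsilon}<\infty$ for all $C,\varepsilon>0$.
The construction also involves times $0=t_0<t_1<\cdots\uparrow1$, durations
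$0<\tau_q\le t_q-t_{q-1}$, and integers $N_q$ (the numbers of teeth) with
\begin{equation}\label{e:N}
\lambda_{q-1}\le N_q\le50^{q-1}\lambda_{q-1}.
\end{equation}
For Theorem~\ref{t:A} only the case $N_q=\lambda_{q-1}$, $\tau_q=t_q-t_{q-1}$
is needed. We set $I_q=[t_{q-1},t_q)$.

\subsection{Construction of the velocity field}
Let $w_q$ be the sawtooth $\dist(\cdot,N_q^{-1}\Z)-\frac1{4N_q}$, smoothed by a
nonnegative mollifier supported in
$[-\frac1{4\lambda_q},\frac1{4\lambda_q}]$. It has period $1/N_q$ and mean
zero, and
\[
|w_q|\le1/N_q,\qquad |w_q'|\le1 .
\]
Moreover $w_q'=\pm1$ outside $2N_q$ arcs of $\T$ of length
$\frac1{2\lambda_q}$, which we call the \emph{corners}. Fix a nonnegative
$\eta\in C_c^\infty((0,1))$ of integral one and let
$\eta_q(t)=\tau_q^{-1}\eta((t-t_{q-1})/\tau_q)$. For $t\in I_q$ define
\begin{equation}\label{e:u}
u(t,x,y)=K_q\,\eta_q(t)
\begin{cases}
(w_q(y),0)&\text{if $q$ is odd},\\
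(0,w_q(x))&\text{if $q$ is even}.
\end{cases}
\end{equation}
This field is smooth and divergence-free on $[0,1)\times\T^2$. For every
$\kappa\ge0$ the solution of \eqref{e:AD} is therefore unique and smooth for
$t<1$, and $|\vartheta_\kappa|\le1$. The slope reached at time $t\in I_q$, and
the expected size of the gradient, are
\[
k(t)=K_q\int_{t_{q-1}}^t\eta_q(s)\,ds\in[0,K_q],
\qquad
\Lambda(t)=(1+k(t))\lambda_{q-1}\in[\lambda_{q-1},2\lambda_q].
\]

\subsection{Main properties}
The first lemma bounds the gradient from above for all diffusivities.

\begin{lemma}\label{l:upper}
For all $\kappa\ge0$ and $t<1$ we have
$\|\nabla\vartheta_\kappa(t)\|_\infty\le7\Lambda(t)$. In particular
$\|\nabla\vartheta_\kappa(t_q)\|_\infty\le7\lambda_q$.
\end{lemma}

\begin{proof}
Let $t\in I_q$ with $q$ odd; for even $q$ exchange $x$ and $y$. Put
$M_j=\|\nabla\vartheta_\kappa(t_j)\|_\infty$. Differentiating \eqref{e:AD}
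along a unit vector $\xi=(\xi_1,\xi_2)$ gives
\[
\mathcal L(\partial_\xi\vartheta_\kappa)
=-\xi_2\,K_q\eta_q(t)\,w_q'(y)\,\partial_x\vartheta_\kappa .
\]
For $\xi=(1,0)$ the right-hand side vanishes, so
$|\partial_x\vartheta_\kappa|\le M_{q-1}$ on $I_q$ by \eqref{e:max}. Applying
\eqref{e:max} again, now for any $\xi$, we get
$\|\nabla\vartheta_\kappa(t)\|_\infty\le(1+k(t))M_{q-1}$. In particular
$M_q\le(1+K_q)M_{q-1}$. Since $M_0=2\pi$, it follows that
$M_q\le2\pi\lambda_q\prod_{j\ge1}(1+100^{-j})\le7\lambda_q$ for all $q$.
\end{proof}

The second lemma shows that the inviscid solution nearly changes sign on the
corresponding scale. Set
\[
D(f,h)=\|f(\cdot+h)+f\|_1,\qquad f_q=\vartheta_0(t_q),\qquad
h_q=\frac1{2\lambda_q}
\begin{cases}(1,0)&\text{if $q$ is even},\\ (0,1)&\text{if $q$ is odd}.\end{cases}
\]

\begin{lemma}\label{l:lower}
\textup{(i)} For all $q\ge0$ we have $D(f_q,h_q)\le\frac16$.

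\noindent\textup{(ii)} If $N_q=\lambda_{q-1}$ for all $q$, then for each $t<1$
there is $h\in\R^2$ with $|h|\le51/\Lambda(t)$ and
$D(\vartheta_0(t),h)\le\frac14$.
\end{lemma}

\begin{proof}
Let $t\in I_q$, again with $q$ odd by symmetry. Write $f=f_{q-1}$,
$g=\vartheta_0(t)$, $k=k(t)$ and $a=|h_{q-1}|$, so that
\[
g(x,y)=f(x-kw_q(y),y).
\]
Suppose $k>0$ and put $\ell=a/k\ge\frac1{2\lambda_q}$. Call $y\in\T$ good if
$[y,y+\ell]$ meets no corner. The other $y$ form a set of measure at most
$2N_q\cdot2\ell$. For good $y$ we have $kw_q(y+\ell)=kw_q(y)\pm a$. Translating
$x$ by $kw_q(y)$ and then using Lemma~\ref{l:upper}, we find
\begin{align*}
\int_\T|g(x,y+\ell)+g(x,y)|\,dx
&=\int_\T|f(x\mp a,y+\ell)+f(x,y)|\,dx\\
&\le\int_\T|f(x\mp a,y)+f(x,y)|\,dx+7\lambda_{q-1}\ell .
\end{align*}
The last integral is the same for both signs, by another translation in $x$.
Now integrate over the good $y$, and use $|g|\le1$ for the others. The errors
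add up to at most $7\lambda_{q-1}\ell+8N_q\ell\le16N_q\ell$, so
\begin{equation}\label{e:key}
D\big(g,(0,\ell)\big)\le D(f_{q-1},h_{q-1})+\frac{8N_q}{k\lambda_{q-1}} .
\end{equation}

(i) Near the end of $I_q$ we have $k=K_q$, $g=f_q$ and $(0,\ell)=h_q$. The last
term of \eqref{e:key} is then at most $\frac8{50}2^{-q}$, by \eqref{e:N}. Since
$D(f_0,h_0)=0$, summation gives $D(f_q,h_q)\le\frac8{50}<\frac16$.

(ii) If $k\ge100$, take $h=(0,\ell)$. Then $|h|\Lambda(t)=\frac{1+k}{2k}\le1$,
and \eqref{e:key} gives $D(g,h)\le\frac16+\frac8{100}<\frac14$. If
$0\le k<100$, take $h=h_{q-1}$. Then $|h|\Lambda(t)=\frac{1+k}2\le51$, and
$D(g,h)=D(f,h)\le\frac16$ because a horizontal shear preserves measure and
commutes with horizontal translations.
\end{proof}

\section{Proof of Theorem~\ref{t:A}}\label{s:A}

Since $\alpha+2\beta<1$, we can fix $\gamma$ with
\begin{equation}\label{e:gamma}
\beta<\frac\gamma{p^\circ}<\frac{1-\alpha}2 .
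\end{equation}
Then $0<\gamma<2$, because $p^\circ\le4$. We use the field \eqref{e:u} with
\[
N_q=\lambda_{q-1},\qquad \tau_q=t_q-t_{q-1}=c\lambda_q^{-\gamma},
\]
where $c$ is determined by $\sum_{q\ge1}\tau_q=1$.

\step{Step 1: Regularity of the velocity field and of the scalar.}
Interpolation between the bounds on $w_q$ and $w_q'$ gives
$\|w_q\|_{C^\alpha}\lesssim\lambda_{q-1}^{\alpha-1}\le K_q\lambda_q^{\alpha-1}$.
Also $\|\eta_q\|_{L^p}\lesssim\tau_q^{1/p-1}\lesssim\lambda_q^{2\gamma/p^\circ}$,
including when $p=\infty$. In the same way, $|\vartheta_\kappa|\le1$ and
Lemma~\ref{l:upper} give $\|\vartheta_\kappa(t)\|_{C^\beta}\lesssim\lambda_q^\beta$
on $I_q$. Hence
\[
\|u\|_{L^pC^\alpha}\lesssim\sum_qK_q^2\,\lambda_q^{2\gamma/p^\circ+\alpha-1},
\qquad
\|\vartheta_\kappa\|_{L^{p^\circ}C^\beta}
\lesssim\sum_q\lambda_q^{\beta-\gamma/p^\circ}.
\]
Both exponents of $\lambda_q$ are negative by \eqref{e:gamma}, so both series
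converge. This proves the regularity of $u$ and \eqref{e:regA}.

\step{Step 2: Anomalous dissipation.}
Fix $\kappa>0$. Since $\gamma<2$, we have
$\int_{I_q}\Lambda^2\,dt\ge cK_q^{-2}\lambda_q^{2-\gamma}\to\infty$. So there is
$T<1$ with
\[
\kappa\int_0^T\Lambda(t)^2\,dt=\frac1{28^2}.
\]
As $\mathcal L(\vartheta_\kappa-\vartheta_0)=\diver(\kappa\nabla\vartheta_0)$,
estimate \eqref{e:energy} and Lemma~\ref{l:upper} show that
$\|\vartheta_\kappa(t)-\vartheta_0(t)\|_2\le\frac7{28}=\frac14$ for $t\le T$.
For such $t$ apply \eqref{e:incr} with $r=1$, $f=\vartheta_0(t)$,
$g=\vartheta_\kappa(t)$ and the vector $h$ of Lemma~\ref{l:lower}(ii). The flow
preserves measure, so $\|\vartheta_0(t)\|_1=2/\pi$, and we obtain
\[
\frac54<\frac4\pi\le\frac14+\frac12
+\frac{51}{\Lambda(t)}\|\nabla\vartheta_\kappa(t)\|_2 .
\]
Thus $\|\nabla\vartheta_\kappa(t)\|_2\ge\Lambda(t)/102$ on $[0,T]$, and
\[
\kappa\int_0^T\|\nabla\vartheta_\kappa(t)\|_2^2\,dt
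\ge\frac1{(102\cdot28)^2}>10^{-7}.
\]
This is \eqref{e:dissA}, and the proof of Theorem~\ref{t:A} is complete. \qed

\section{Proof of Theorem~\ref{t:B}}\label{s:B}

From now on solutions cross the time $t=1$, and we use two standard facts.
First, for bounded divergence-free $u$ and $\kappa>0$, equation \eqref{e:AD}
has a unique solution in $C_tL^2_x\cap L^2_tH^1_x$. It is bounded by $1$, and
\eqref{e:balance} and \eqref{e:energy} hold in this class. Second, for the
families in Theorems~\ref{t:B} and~\ref{t:C}, the equation shows that the
integral of the solution against a smooth function of $z$ is Lipschitz in $t$,
uniformly for $\kappa,\sigma\le1$. By the Arzel\`a-Ascoli theorem, every
sequence with $\kappa\to0$ or $\sigma\to0$ has a subsequence that converges
weakly in $L^2(\T^2)$ at each time, and hence weakly$^*$ in space-time. The
limit is weakly continuous in time and solves the advection equation with field
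$u$ and datum $\tin$. (In Theorem~\ref{t:C} this uses that
$u*\varphi_\sigma\to u$ uniformly.)

We now use finer teeth, and we pause after each shear. Take \eqref{e:u} with
\[
N_q=50^{q-1}\lambda_{q-1},\qquad t_q=1-2^{-q},\qquad\tau_q=4^{-q},
\]
and set $u(1)=0$ and $u(t)=-u(2-t)$ for $1<t\le2$. The $q$-th shear and its
reflection are bounded by $C^q/\lambda_q$, and their space-time gradients are
bounded by $C^q$. Their norms in $C^\alpha([0,2]\times\T^2)$ are thus
$\lesssim C^q\lambda_q^{\alpha-1}$, which is summable for each $\alpha<1$. So
$u$ has the stated regularity. The gain from the finer teeth is that
\begin{equation}\label{e:fine}
K_jN_j^{-2}\lesssim25^{-j}\lambda_q^{-2}\qquad\text{for }j>q .
\end{equation}

\step{Step 1: A limit which dissipates the $L^2$ norm.}
{\sl For $\kappa=3^q\lambda_q^{-2}$ and $q$ large,
$\|\vartheta_\kappa(t)\|_2\le\frac12\|\tin\|_2$ for all $t\ge1$.}

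\medskip
The field vanishes on $[s_q,t_q]$, where $s_q=t_{q-1}+4^{-q}$. By
\eqref{e:energy} and Lemma~\ref{l:upper},
\[
\|\vartheta_\kappa(s_q)-f_q\|_2^2
\lesssim\kappa\big(\lambda_{q-1}^2+4^{-q}\lambda_q^2\big)\to0
\qquad\text{as }q\to\infty .
\]
Lemma~\ref{l:lower}(i) and $|f_q|\le1$ give
$\|f_q(\cdot+h_q)+f_q\|_2^2\le\frac13$. On $[s_q,t_q]$ the function
$\vartheta_\kappa(t,\cdot+h_q)+\vartheta_\kappa(t,\cdot)$ solves the heat
equation, so its $L^2$ norm stays below $3^{-1/2}+o(1)$. This interval has
length at least $2^{-q-1}$. By \eqref{e:balance} it contains a time $s$ with
$\|\nabla\vartheta_\kappa(s)\|_2^2\le2^q/\kappa=(2/3)^q\lambda_q^2$. Now
\eqref{e:incr} with $r=2$, $h=h_q$ and $f=g=\vartheta_\kappa(s)$ yields, for
$q$ large,
\[
2\|\vartheta_\kappa(s)\|_2\le3^{-1/2}+o(1)<2^{-1/2}=\|\tin\|_2 .
\]
The claim follows because the $L^2$ norm is nonincreasing. The bound passes to
weak limits.

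\step{Step 2: A limit which conserves the $L^2$ norm.}
{\sl For $\kappa=\lambda_q^{-2}$ and each $t\ne1$, $\vartheta_\kappa(t)$
converges in $L^2$ to $\vartheta_0(\min\{t,2-t\})$ as $q\to\infty$.}

\medskip
The smooth function $\rho(t)=\vartheta_0(\min\{t,2-t,t_q\})$ is advected by the
field $u$ switched off during $[t_q,2-t_q]$. The part switched off has the form
$\nabla^\perp\psi$, because $w_j$ has a periodic primitive, bounded by
$N_j^{-2}$. By \eqref{e:fine},
\[
\int_0^2\|\psi\|_\infty^2\,dt\lesssim\sum_{j>q}4^j\big(K_jN_j^{-2}\big)^2
\lesssim2^{-q}\lambda_q^{-4}.
\]
We have
$\mathcal L(\vartheta_\kappa-\rho)=\diver(\kappa\nabla\rho+\psi\nabla^\perp\rho)$.
By Lemma~\ref{l:upper}, $|\nabla\rho|\lesssim\lambda_q$ at all times, and
$|\nabla\rho|\lesssim\lambda_{q-1}$ when $|t-1|\ge2^{1-q}$. So \eqref{e:energy}
gives
\[
\sup_t\|\vartheta_\kappa(t)-\rho(t)\|_2^2
\le\int_0^2\Big(\kappa+\frac{\|\psi\|_\infty^2}\kappa\Big)\|\nabla\rho\|_2^2\,dt
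\lesssim K_q^{-2}+2^{-q}\to0 .
\]
This proves the claim. Since $\vartheta_0$ conserves the $L^2$ norm on $[0,1)$,
Theorem~\ref{t:B} follows. \qed

\section{Proof of Theorem~\ref{t:C}}\label{s:C}

We add thin jets to the field of Section~\ref{s:B}. A jet that is resolved by
the convolution moves only a small set, while one that is averaged out acts as
a translation. For even $j$ let $\chi_j$ be the $1/N_j$-periodic function with
\[
\chi_j(x)=|h_{j-1}|\,10^j\,\eta(10^jN_jx)\qquad\text{for }0\le x<1/N_j .
\]
It is nonnegative, has mean $|h_{j-1}|$, and is supported in $N_j$ arcs of
total length $10^{-j}$. Let $u$ be the field of Section~\ref{s:B} plus
\[
\sum_{j\ge2\text{ even}}\eta_j(2-t)\,\big(0,\chi_j(x)\big),
\]
extended by zero for $t\notin[0,2]$. Each jet is parallel to the shear acting
at the same time. The $j$-th jet is bounded by $C^j/\lambda_j$ and its
space-time gradient by $C^j$, so $u$ has the stated regularity as before.

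Let $\sigma=2^{-q}\lambda_q^{-1}$ with $q$ large. Constants may now depend on
$\varphi$. The field $u$ vanishes within distance $\sigma$ of the times $t_j$
and $2-t_j$ for $0\le j\le q$, so the convolution acts separately on the
intervals between these times.

\step{Step 1: The resolved scales.}
{\sl Let $1\le j\le q$. The flow of $u*\varphi_\sigma$ over $I_j$ carries
$f_{j-1}$ to $f_j$, and its flow over $2-I_j$ carries $f_j$ to $f_{j-1}$, up to
errors in $L^1$. The sum of all these errors is at most $\frac2{99}+o(1)$.}

\medskip
On each of these intervals $u*\varphi_\sigma$ is a shear parallel to $u$. Its
total displacement is that of $u$, convolved with a one-dimensional marginal of
$\varphi_\sigma$. The convolution changes $\pm K_jw_j$ by at most $C\sigma K_j$.
Since $|\nabla f_{j-1}|\le7\lambda_{j-1}$, and $f_j$ is $f_{j-1}$ sheared by
$K_jw_j$, this causes an error of at most $C\sigma\lambda_j$ in either
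direction. For even $j$ the mollified jet moves a set of measure at most
$10^{-j}+2N_j\sigma$, which adds at most twice this amount to the error. It
remains to note that $N_j\le\lambda_j$, that
$\sum_{j\le q}\sigma\lambda_j\le2^{1-q}$, and that
$2\sum_{j\ge2\text{ even}}10^{-j}=\frac2{99}$.

\step{Step 2: The unresolved scales.}
{\sl The flow of $u*\varphi_\sigma$ over $[t_q,2-t_q]$ carries $f_q$ to
$(-1)^qf_q$, up to an error of at most $\frac16+o(1)$ in $L^1$.}

\medskip
On this interval $u$ is a sum of shears with time factors $\eta_j(t)$ or
$\eta_j(2-t)$ and profiles $g=\pm K_jw_j$ or $g=\chi_j$, where $j>q$. Each
profile has period $1/N_j$ and satisfies $\|g\|_{L^1(\T)}\le K_j/N_j$. It is
therefore the sum of its mean and of $G'$, with $G$ periodic and
$|G|\le2K_jN_j^{-2}$. Move the derivative onto $\varphi_\sigma$. By
\eqref{e:fine}, the terms $G'$ together displace any particle by at most
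\[
C\sigma^{-1}\sum_{j>q}K_jN_j^{-2}\lesssim(2/25)^q\lambda_q^{-1}.
\]
The means displace every particle by $\sum_{j>q,\ j\text{ even}}h_{j-1}$. Up to
a uniform error $o(1/\lambda_q)$, the flow map is thus the identity if $q$ is
even and the translation by $h_q$ if $q$ is odd. The claim follows from
$|\nabla f_q|\le7\lambda_q$ and Lemma~\ref{l:lower}(i).

\step{Step 3: Lack of selection.}
Advection by $u*\varphi_\sigma$ is a linear isometry of $L^1$, so the errors of
Steps 1 and 2 add up. For $q$ large,
\[
\|\vartheta^\sigma(2)-(-1)^q\tin\|_1\le\frac16+\frac2{99}+o(1)\le\frac15 .
\]
Take one limit point along even $q$ and one along odd $q$. At $t=2$ they lie
within $L^1$ distance $\frac15$ of $\tin$ and of $-\tin$ respectively. Since
$\|\tin\|_1=2/\pi>\frac15$, they differ at $t=2$. Being weakly continuous in
time, they are different elements of $L^\infty((0,2)\times\T^2)$. \qed

\end{document}
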